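\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Gromov--Hausdorff continuity of non-K\"ahler Calabi--Yau transitions with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
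\maketitle

\begin{abstract}
We show that balanced and Hermitian--Yang--Mills metrics turn every geometric transition of a K\"ahler Calabi--Yau threefold into a continuous path in the Gromov--Hausdorff topology. The singularities of the intermediate space are arbitrary and may be non-isolated, and neither this space nor its smoothing needs to be K\"ahler. The case of ordinary double points is a theorem of Friedman--Picard--Suan.
\end{abstract}

\section{Introduction}

A Calabi--Yau threefold can change its topology by passing through a singular space. In a geometric transition
\[
\hX \rightarrow X_0 \rightsquigarrow X_t,
\]
some curves and surfaces in $\hX$ are contracted, and the resulting space $X_0$ is then deformed until it becomes smooth. Such transitions are expected to tie Calabi--Yau threefolds together into a single web \cite{Rei87}. Our aim is to give a metric sense in which each of them is continuous.

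The basic example is the conifold transition, where only $(-1,-1)$-curves are contracted and $X_0$ has ordinary double points. Here Candelas--de la Ossa \cite{CdlO} found explicit Ricci-flat metrics on both local models. A general transition is far less explicit. The space $X_0$ has canonical singularities, which can lie along curves, and no model metrics are available.

When $X_0$ is projective, Ricci-flat K\"ahler metrics exist on both sides. Their Gromov--Hausdorff convergence to a common limit is due to Ruan--Zhang \cite{RuZ} and Rong--Zhang \cite{RoZ}, and the limit is homeomorphic to $X_0$ by work of Donaldson--Sun \cite{DS} and Song \cite{Song}.

In general, however, $X_t$ carries no K\"ahler metric and may even have $b_2=0$. The replacement suggested by heterotic string theory is a pair $(g,H)$ of Hermitian metrics on the tangent bundle with
\begin{equation}\label{pair}
d\omega^2=0,\qquad F_H\wedge\omega^2=0,
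\end{equation}
where $\omega$ is the $(1,1)$-form of $g$. Thus $g$ is balanced and $H$ is Hermitian--Yang--Mills. For conifold transitions, $g$ was constructed by Fu--Li--Yau \cite{FLY} and $H$ by Collins--Picard--Yau \cite{CPY}. Friedman--Picard--Suan \cite{FPS} then proved that both metrics pass through the conifold transition continuously in the Gromov--Hausdorff topology. All three works rest on the Candelas--de la Ossa models.

\begin{rmk}
One can also use Chern--Ricci flat metrics, which need not be balanced. Pan \cite{Pan} bounded their potentials along smoothings of isolated singularities. Guyett--Mc Gowan \cite{GM} recently proved their convergence on small resolutions of projective nodal threefolds. Such metrics serve as an auxiliary tool below. For Chern--Ricci flat balanced metrics on small resolutions, see Giusti--Spotti \cite{GS}.
\end{rmk}

We remove all restrictions on the singularities from the theorem of \cite{FPS}.

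\begin{thm}\label{main}
Let $\hX$ be a compact K\"ahler Calabi--Yau threefold with finite fundamental group, and let $\hX\rightarrow X_0\rightsquigarrow X_t$ be any geometric transition. For some $\eps>0$ there are smooth solutions $(\hX,g_a,H_a)$, $0<a<\eps$, and $(X_t,g_t,H_t)$, $0<|t|<\eps$, of \eqref{pair} with the following properties.
\begin{enumerate}[(i)]
\item Each of the four families of metrics is continuous in the Gromov--Hausdorff topology, and as $a,t\to0$,
\begin{align*}
&(\hX,g_a)\rightarrow (X_0,d_{g_0})\leftarrow (X_t,g_t),\\
&(\hX,H_a)\rightarrow (X_0,d_{H_0})\leftarrow (X_t,H_t).
\end{align*}
\item The limits are the metric completions of a smooth solution $(g_0,H_0)$ of \eqref{pair} on $(X_0)_{\rm reg}$, and both are homeomorphic to $X_0$. The convergence is smooth on compact subsets of $(X_0)_{\rm reg}$.
\item The metrics $g_a,g_0,g_t$ are K\"ahler and Ricci-flat over a fixed neighborhood of the singular set of $X_0$. Moreover $C^{-1}g\le H\le Cg$ everywhere, with $C$ independent of $a$ and $t$.
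\end{enumerate}
\end{thm}

Appendix \ref{app-ex} describes a transition in which $X_0$ is singular along a curve and $b_2(X_t)=0$. Neither the projective theory nor \cite{FPS} applies to it. Our proof also covers flops which leave the K\"ahler category.

\begin{cor}\label{flop}
Suppose that $\hX\to X_0$ contracts only curves, and let $X^+\to X_0$ be another small resolution, K\"ahler or not. The metrics of Theorem \ref{main} can be chosen so that $X^+$ carries a third family of solutions of \eqref{pair} with the same properties and the same limits.
\end{cor}

\begin{rmk}
We do not solve the anomaly cancellation equation of the Hull--Strominger system. Our metrics are also different from those of \cite{FLY,CPY} in the conifold case. Dimension three is used in an essential way in Lemma \ref{nbhd}, Proposition \ref{model} and Section \ref{sec-curves}.
\end{rmk}

The proof first manufactures a substitute for the local models, by solving a Hermitian Monge--Amp\`ere equation with a background form that is K\"ahler near the singular set. We make the solution balanced by corrections supported away from that set. Adding a large average of curves from a projective model of $(X_0)_{\rm reg}$ then makes the tangent bundle stable and gives $C^{-1}g\le H\le Cg$. For isolated singularities it would remain to show that small neighborhoods have small diameter, as in \cite{FPS,SW}. Along a curve of singularities this fails, and a geodesic of $H_t$, a metric with no curvature bound, might save length by following that curve. We exclude this by calibrating lengths with a holomorphic $1$-form, whose norm is subharmonic by the Hermitian--Yang--Mills equation.

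\section{Preliminaries}

\subsection{The Gromov--Hausdorff Topology}\label{sec-GH}

We need two standard criteria \cite[\S7.4]{BBI}. First, uniform convergence of Riemannian metrics on a compact manifold implies Gromov--Hausdorff convergence. Second, compact metric spaces $M_j$ converge to $M$ provided that, for each $\eps>0$, there are finite $\eps$-dense sets $\{x_i\}\subset M$ and, for large $j$, $\{x_i^j\}\subset M_j$ with $d(x_i^j,x_k^j)\to d(x_i,x_k)$.

\subsection{Geometric Transitions}

Throughout, $\hX$ is a compact K\"ahler threefold with trivial canonical bundle and finite fundamental group. It has $h^{0,1}=h^{0,2}=0$, so it is projective.

\begin{defn}
A geometric transition $\hX\rightarrow X_0\rightsquigarrow X_t$ consists of a bimeromorphic holomorphic map $\pi\colon\hX\to X_0$ onto a normal compact complex space, and a proper flat map $\mu\colon\X\to\Delta$ to a disc, with central fiber $X_0$ and smooth fibers $X_t$ for $t\ne0$.
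\end{defn}

The total space $\X$ may be singular, and we shrink $\Delta$ freely. Put
\[
Z=(X_0)_{\rm sing},\qquad U=X_0\setminus Z,
\]
so that $\dim Z\le1$ and $U$ is connected. The holomorphic volume form of $\hX$ descends to a trivialization of $K_{X_0}$. Hence $\pi$ is crepant and is an isomorphism over $U$. The singularities of $X_0$ are canonical, Gorenstein and rational, and $H^1(X_0,\mathcal O)=H^2(X_0,\mathcal O)=0$. It follows that $\X$ is normal and Gorenstein, and that the volume form extends to a trivialization $\Omega$ of $K_{\X/\Delta}$.

By \cite[Cor.~1.14]{Rei80} there is a finite set $P\subset Z$ such that
\begin{equation}\label{orb}
(X_0,p)\cong(\C_w\times\C^2_z/\Gamma,\,0)\qquad\text{for } p\in Z\setminus P,
\end{equation}
where $\Gamma\subset SU(2)$ is a non-trivial finite group depending on $p$.

We write $dd^c=\sqrt{-1}\partial\db$. A Hermitian form on a singular space is locally the restriction of one under an embedding in $\C^M$. It is K\"ahler if it is locally $dd^c$ of a smooth strictly plurisubharmonic (psh) function.

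\begin{lem}\label{nbhd}
A compact analytic set $Z$ of dimension at most one in a complex space has a K\"ahler neighborhood.
\end{lem}

\begin{proof}
Isolated points are trivial. Remove a point from each irreducible curve in $Z$. What remains is Stein, so it has a Stein neighborhood \cite{Siu}, with a strictly psh function $\rho_2$. Near a removed point $p$, take a strictly psh function $\rho_1$ and a holomorphic function $f$ whose restriction to $Z$ has an isolated zero at $p$. Scale $f$ so that $Z\cap\{|f|\le2\}$ is compact in this chart. For large $k$, the function $\rho_1-k\log|f|^2$ exceeds $\rho_2+1$ on $Z\cap\{|f|=\frac12\}$ and is below $\rho_2-1$ on $Z\cap\{|f|=2\}$. So $dd^c$ of the regularized maximum of these two functions joins $dd^c\rho_1$ to $dd^c\rho_2$ near $Z$.
\end{proof}

\subsection{A Projective Model}

\begin{propn}\label{model}
\begin{enumerate}[(i)]
\item $U$ is a Zariski open subset of a normal projective threefold $Y\subset\mathbb P^M$ with canonical singularities and $K_Y\sim0$, and $\dim(Y\setminus U)\le1$.
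\item $H_1(U,\mathbb R)=0$.
\item If the tangent sheaf $T_Y$ is not slope stable, then $X_0$ is projective.
\end{enumerate}
\end{propn}

\begin{proof}
(i) Let $E=\sum E_i$ be the sum of the $\pi$-exceptional divisors. Run the minimal model program for the klt pair $(\hX,\delta E)$, with $\delta>0$ small \cite{KM}. It ends at a model $Y$ on which the transform $E_Y$ is semiample, by log abundance \cite{KMM}. Normality of $X_0$ gives $h^0(kE)=1$ for all $k\ge0$. This persists on $Y$, so $E_Y=0$. Each step contracts curves which are negative on the transform of $E$, so it is an isomorphism away from that transform. Thus $U\subset\hX\setminus E$ embeds in $Y$ and meets every divisor of $Y$. Since $K_{\hX}\sim0$, the variety $Y$ is canonical with $K_Y\sim0$.

(ii) There is an exact sequence $0\to H^1(U,\mathbb Q)\to\bigoplus\mathbb QE_i\to H^2(\hX,\mathbb Q)$. As $h^{0,1}=0$, a relation among the $[E_i]$ would give a non-constant meromorphic function with divisor supported on $E$. It would be holomorphic on $U$, hence on $X_0$, which is absurd.

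(iii) By \cite[Thm.~1.3]{GKP} there is a finite cover $A\times S\to Y$, \'etale in codimension one, where $A$ is abelian, $S$ is canonical with $h^1(\mathcal O_S)=0$, and $T_S$ is a sum of stable sheaves with trivial determinant. If $A$ were a point, $T_S$ would have at least two summands, one of them $\mathcal O_S$. The resulting $1$-form would extend to a resolution \cite[\S2]{GKP}, contradicting $h^1(\mathcal O_S)=0$. So $\dim A\ge1$.

The cover is \'etale over $U$. By the Grauert--Remmert theorem it extends to a finite normal cover $X_0'\to X_0$, which again has canonical singularities. The spaces $X_0'$ and $A\times S$ are isomorphic in codimension one, so the translation vector fields of $A$ extend to $X_0'$. Their flows preserve the graph of $X_0'\dashrightarrow A\times S$, and therefore define an action of $A$ on $X_0'$. The equivariant map $X_0'\dashrightarrow A$ is holomorphic because the singularities are rational \cite[\S8]{Kaw}. Hence $X_0'\cong A\times S'$, where $S'$ is Moishezon of dimension at most two and has rational singularities. Such a space is projective \cite{Art}. So $X_0'$ is projective, and so is its normal finite image $X_0$.
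\end{proof}

\subsection{Notation and Conventions}

Fix a Hermitian form $\theta$ on $\X$ which is K\"ahler on a neighborhood $\N$ of $Z$. If $T_Y$ is not stable, an ample line bundle on $X_0$ extends to $\X$, because $H^2(X_0,\mathcal O)=0$. In that case we take $\theta$ K\"ahler on all of $\X$. Fix also a K\"ahler form $\widehat\omega$ on $\hX$.

We treat both sides of the transition at once, writing $\alpha$ for either $a>0$ or $t\ne0$. Set
\[
X_a=\hX,\quad \theta_a=\pi^*\theta+a\widehat\omega,\qquad \theta_t=\theta|_{X_t}.
\]
Functions and forms on $\X$ are pulled back to $X_\alpha$ without change of notation, and $V_\alpha$ is the preimage in $X_\alpha$ of a set $V\subset\X$. Let $\nu_\alpha=\sqrt{-1}\,\Omega\wedge\overline\Omega$ on $X_\alpha$. Objects with index $0$ are considered on $U$.

Over any compact subset of $U$ we have embeddings $\Phi_\alpha$ into $X_\alpha$ for small $\alpha$. Here $\Phi_a=\pi^{-1}$, and $\Phi_t$ is the flow of a horizontal lift along the segment $[0,t]$. Convergence on $U$ is always understood through these maps. Constants $C,c>0$ are independent of $\alpha$ for $|\alpha|$ small. The length of a real vector is the Hermitian norm of its $(1,0)$-part.

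We use the following \emph{charts}. Each $p\in X_0$ has a neighborhood $N\subset\X$, embedded in some $\C^M$, and a holomorphic map $q$ from $N$ to a ball $B\subset\C^3_\zeta$, such that $(q,\mu)\colon N\to B\times\Delta$ is a branched cover of finite degree $m$ and $p$ is the only point over $(0,0)$. Write $q^*(d\zeta_1\wedge d\zeta_2\wedge d\zeta_3)=J\Omega$. Multiply the norm of $J$ by a suitable function vanishing on the branch locus. This gives a holomorphic function $D$ on $B\times\Delta$ with $D(\cdot,0)\not\equiv0$, such that the cover is unramified over $\{D\neq0\}$ and $|D|\le\min(1,|J|)$ on $N$. Put $D_t=D(\cdot,t)$ and $D_a=D_0$, and define $f_\alpha$ by $q_*\nu_\alpha=f_\alpha\,dV$.

The next lemma is a local form of an estimate in \cite{DGG}.

\begin{lem}\label{Lp}
After shrinking the chart, there is $\lambda>0$ with $\|f_\alpha\|_{L^{1+2\lambda}(B)}\le C$.
\end{lem}

\begin{proof}
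Up to a constant, $f_\alpha$ is the sum of $|J|^{-2}$ over the fiber. So it suffices to bound $\int_{N_\alpha}|J|^{-4\lambda}\nu_\alpha$. On $\hX$ this integral is finite for small $\lambda$, which means that $(X_0,2\lambda\operatorname{div}J)$ is klt. By inversion of adjunction \cite[Thm.~5.50]{KM}, the pair $(\X,X_0+2\lambda\operatorname{div}J)$ is plt near $p$.

On a log resolution we therefore have local coordinates in which $t=\prod y_i^{m_i}$ and the volume form $|J|^{-4\lambda}|\frac{dt}{t}\wedge\Omega|^2$ is comparable to $\prod|y_i|^{2b_i}dV$. All $b_i>-1$, except that $b_i=-1$ along the strict transform of $X_0$. Number the coordinates so that $m_1>0$, and so that this strict transform, if present, is $\{y_1=0\}$. The fiber over $t$ has at most $m_1$ sheets over $(y_2,y_3,y_4)$. Its contribution is at most $C\sup|y_1|^{2b_1+2}\int\prod_{i>1}|y_i|^{2b_i}<\infty$.
\end{proof}

In particular the total volumes $\nu_\alpha(X_\alpha)$ are bounded, and by H\"older's inequality
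\begin{equation}\label{smallvol}
\sup_\alpha\nu_\alpha(V_\alpha)\to0\quad\text{as the neighborhood $V\subset\X$ shrinks to $Z$.}
\end{equation}

\section{Metrics along the Transition}

\subsection{Reference Metrics}

By Tosatti--Weinkove \cite{TW10} there is a unique solution of
\[
\kappa_\alpha=\theta_\alpha+dd^c\varphi_\alpha>0,\qquad\kappa_\alpha^3=c_\alpha\nu_\alpha,\qquad\sup\varphi_\alpha=0,
\]
with $c_\alpha>0$ constant. The metric $\kappa_\alpha$ is Chern--Ricci flat, and it is K\"ahler and Ricci-flat on $\N_\alpha$. To identify its limit we need a Liouville theorem.

\begin{lem}\label{liouville}
Let $\kappa$ be a Hermitian metric on $U$ of finite volume, K\"ahler near $Z$, with $\theta\le C\kappa$. Then there are cutoffs $\chi_k\in C_c^\infty(U)$ with $\chi_k\to1$ and $\int|\nabla\chi_k|^2\to0$. Every bounded smooth function $f$ on $U$ with $\Delta_\kappa f\ge0$ is constant.
\end{lem}

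\begin{proof}
There is a smooth function $\psi<0$ on $U$ with $\psi\to-\infty$ at $Z$ and $dd^c\psi\ge-C\theta$ \cite[Lemma~5]{Dem}. So $\Delta_\kappa\psi\ge-C$. Fix a smooth convex non-decreasing function $\xi$ with $\xi(s)=s$ for $s\ge-\frac12$, $\xi$ constant for $s\le-3$, and $\xi''>0$ on $[-2,-1]$. Put $\psi_k=k\xi(\psi/k)$.

The integral of $\Delta_\kappa\psi_k=\xi'\Delta_\kappa\psi+k^{-1}\xi''|\partial\psi|^2$ over a fixed small neighborhood of $Z$ is a boundary term independent of $k$. Hence $\int_{\{-2k<\psi<-k\}}|\nabla\psi|^2\le Ck$. We take $\chi_k=\chi(\psi/k)$, where $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$.

Let $V$ be a small neighborhood of $Z$ in $X_0$, let $M>\sup_{\partial V}f$, and put $h=(f-M)_+$ on $V\cap U$. Integration by parts gives $\int\chi_k^2|\nabla h|^2\le4\int h^2|\nabla\chi_k|^2\to0$, so $h=0$. Thus $f$ attains its maximum in $U$, and the strong maximum principle applies.
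\end{proof}

\begin{propn}\label{ref}
We have $C^{-1}\le c_\alpha\le C$, $|\varphi_\alpha|\le C$ and $\theta\le C\kappa_\alpha$. As $\alpha\to0$, the metrics $\kappa_\alpha$ converge smoothly on compact subsets of $U$ to a single metric $\kappa_0=\theta+dd^c\varphi_0$, with $\varphi_0$ bounded and $\kappa_0^3=c_0\nu_0$.
\end{propn}

\begin{proof}
We drop the index from $\varphi_\alpha$, $\kappa_\alpha$, $f_\alpha$ and $D_\alpha$.

\emph{Step 1: $L^1$ bounds on compact subsets of $U$.} On $\hX$ these follow from the compactness of normalized quasi-psh functions. For $X_t$, take a chart and a smooth $\rho$ with $dd^c\rho\ge\theta$. The maximum of $\varphi+\rho$ over the fibers of $q$ is psh on $B$. In suitable coordinates, a set $\{|\zeta_1|=r_1,\ |(\zeta_2,\zeta_3)|\le r_2\}$ avoids $\{D_0=0\}$. By the maximum principle in $\zeta_1$, this set controls the supremum over a neighborhood of $0$. Using finitely many charts, we find a compact $K_0\subset U$ with $\sup_{K_0}\varphi\ge-C$. The sub-mean value inequality and the connectedness of $U$ now bound $\varphi$ in $L^1(K)$ for every compact $K\subset U$.

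On a fixed ball in $U$ we have $c_\alpha^{1/3}\le C\tr_\theta\kappa$ by the arithmetic-geometric mean inequality. Integrating against a cutoff gives $c_\alpha\le C$.

\emph{Step 2: the uniform bound.} We localize at the minimum, following B\l ocki \cite{Blo}; compare \cite{GL,Pan}. Let $\varphi$ attain its minimum at $x_0$. For a uniform $r>0$, one of finitely many charts, with ambient coordinates $y$, contains $W=\{|y-y(x_0)|<r\}\subset X_\alpha$, and $q(W)$ lies in a fixed compact subset of $B$. With $c\,dd^c|y|^2\le\theta$, put
\[
\psi=\varphi-\min\varphi+c|y-y(x_0)|^2,\qquad\tau=cr^2,\qquad S=\{x\in W:\psi<\tau\}.
\]
Then $dd^c\psi\le\kappa$, $\psi(x_0)=0$, and $\psi\ge\tau$ on $\partial W$. We claim that
\begin{equation}\label{abp}
c_\alpha\|f\|_{L^{1+\lambda}(q(S))}\ge C^{-1}.
\end{equation}

Choose $\delta>0$ so small that $\psi'=\psi-\delta\log|D|^2\ge\psi$ is below $\tau/4$ somewhere in $W$. The set $S'=\{\psi'\le3\tau/4\}$ is compact in $S\setminus\{D=0\}$. Choose a smooth $h>0$ on $\overline B$ with $h>c_\alpha f$ on $q(S')$, whose $L^{1+\lambda}$ norm is at most twice the left side of \eqref{abp}. The Dirichlet problem $(dd^cu)^3=h\,dV$, $u|_{\partial B}=0$, has a smooth psh solution \cite{CKNS}. It satisfies $-C\|h\|_{L^{1+\lambda}}^{1/3}\le u\le0$ by Ko\l odziej's estimate \cite{Kol}.

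If \eqref{abp} fails for a large $C$, then $u\ge-\tau/2$, so $\psi'-q^*u$ attains its minimum over $\overline W$ at a point of $S'$. There $q^*dd^cu\le dd^c\psi\le\kappa$. Hence $q^*(h\,dV)\le c_\alpha\nu_\alpha\le c_\alpha q^*(f\,dV)$ at that point, contrary to the choice of $h$. This proves \eqref{abp}.

By Lemma \ref{Lp}, H\"older's inequality and $c_\alpha\le C$, we conclude that $c_\alpha\ge c$ and that $q(S)$ has measure at least $c$. Discard a neighborhood of $\{D_0=0\}$ of measure $c/2$. We see that $S$ meets a fixed compact subset of $U$ in a set of definite measure. On $S$ we have $\varphi\le\min\varphi+\tau$, so Step 1 gives $\min\varphi\ge-C$.

\emph{Step 3: second order bounds.} Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of $\theta$ with respect to $\kappa$, so that $\sigma_1=\tr_\kappa\theta$. Locally $\sigma_k=|\Lambda^kdy|^2$ is the squared norm of a holomorphic section, and the ambient extension of $\theta$ has bounded curvature. On $\N_\alpha$, where $\kappa$ is K\"ahler and Ricci-flat, the Chern--Lu inequality therefore gives
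\begin{equation}\label{CL}
\Delta_\kappa\log\sigma_k\ge-C\sigma_1,\qquad k=1,2.
\end{equation}
Outside $\N_\alpha$ we have $\sigma_2=e^b\,T$, where $T=\tr_\theta\kappa$ and $b=\log(\theta^3/\kappa^3)$ is bounded in $C^2$. Since $\kappa$ is Chern--Ricci flat and $d\kappa=d\theta_\alpha$, \cite[Prop.~3.1]{TW15} gives, at points where $T\ge1$,
\begin{equation}\label{TW}
\Delta_\kappa\log T\ge-C\sigma_1-CT^{-1}\sigma_1^{1/2}|\partial\log T|_\kappa .
\end{equation}

As in \cite{TW15}, we use the Phong--Sturm test function $Q=\log\sigma_2-A\varphi+v^{-1}$, where $v=\varphi-\min\varphi+1$. At its maximum,
\[
0\ge\Delta_\kappa\log\sigma_2+A\sigma_1-3(A+1)+2v^{-3}|\partial\varphi|_\kappa^2 .
\]
If this point lies in $\N_\alpha$, then \eqref{CL} bounds $\sigma_1$ there once $A$ is large. Otherwise $\partial\log T=(A+v^{-2})\partial\varphi-\partial b$, and the gradient term in \eqref{TW} is at most
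\[
2v^{-3}|\partial\varphi|_\kappa^2+C\big(1+(A+1)^2v^3T^{-2}\big)\sigma_1 .
\]
So for large $A$, either $T\le(A+1)\max v^{3/2}$ or $\sigma_1\le C$ at this point. In every case $\sigma_2\le C$ at the maximum of $Q$, hence everywhere.

It follows that $\kappa$ is uniformly equivalent to $\theta$ on compact subsets of $U$. The Evans--Krylov estimate \cite{TWWY} and Schauder theory give bounds of all orders there. The maximum principle for $\log\sigma_1-A\varphi$ on $\N_\alpha$, with \eqref{CL}, then gives $\theta\le C\kappa$ everywhere.

\emph{Step 4: uniqueness of the limit.} Let $\kappa=\theta+dd^c\varphi$ and $\kappa'=\theta+dd^c\varphi'$ be subsequential limits, from either side, labeled so that $\kappa^3\ge(\kappa')^3$. Then $\Delta_{\kappa'}(\varphi-\varphi')=\tr_{\kappa'}\kappa-3\ge0$. Lemma \ref{liouville} gives $\kappa=\kappa'$.
\end{proof}

\begin{lem}\label{sob}
The manifolds $(X_\alpha,\kappa_\alpha)$ have uniformly bounded diameter. On each of them, and on $(U,\kappa_0)$ with its path metric, we have
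\begin{equation}\label{sobineq}
\|f\|_{L^3}^2\le C\|f\|^2_{W^{1,2}},\qquad \operatorname{Vol}B(x,r)\ge cr^6\quad(r\le1).
\end{equation}
\end{lem}

\begin{proof}
The Riemannian Ricci curvature vanishes on $\N_\alpha$ and is bounded elsewhere. Fix a neighborhood $\N'\Subset\N$ of $Z$ and a small $r_0>0$. Suppose $x$ has distance $L>2r_0$ from $X_\alpha\setminus\N'_\alpha$. Then $B(x,L+r_0)$ is Ricci-flat, and $B(x,L+r_0)\setminus B(x,L-r_0)$ contains a ball of volume at least $c$. Bishop--Gromov gives $c\le12r_0L^{-1}\operatorname{Vol}(X_\alpha)$, so $L\le C$. As $U$ is connected, the diameters are bounded. Now \eqref{sobineq} on $X_\alpha$ follows from the bounds on Ricci curvature, diameter and volume \cite[Ch.~3]{Heb}.

The Sobolev inequality passes to $C_c^\infty(U)$ in the limit. It extends to all $W^{1,2}$ functions on $U$ by truncation and the cutoffs of Lemma \ref{liouville}. Testing it on $(r-d(x,\cdot))_+$ and iterating gives the volume bound \cite[Lemma~2.2]{Heb}.
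\end{proof}

Cutoff functions on $\X$ have bounded gradient, since $\theta\le C\kappa_\alpha$. So for open sets $V'\Subset V\subset\X$, Moser iteration gives
\begin{equation}\label{moser}
\sup_{V'_\alpha}f\le C\big(\|f\|_{L^2(V_\alpha)}+\Lambda\big)\quad\text{if } f\ge0 \text{ and }\Delta f\ge-\Lambda\text{ on }V_\alpha .
\end{equation}
Here $\Lambda\ge0$ is a constant, and $\Delta$ is the Laplacian of any metric uniformly equivalent to $\kappa_\alpha$.

\subsection{Balanced Metrics}

If $T_Y$ is not stable, then $\kappa_\alpha$ is K\"ahler and Ricci-flat, and we set $g_\alpha=H_\alpha=\kappa_\alpha$. For the rest of this section we assume that $T_Y$ is stable. Then $\Omega_U^2\cong T_U$ has no non-zero holomorphic sections. As in \cite{FLY}, we work with closed $(2,2)$-forms, using that a positive $(2,2)$-form has a unique positive square root \cite{Mic}. Our corrections will vanish near $Z$, thanks to the following lemma, proved in Appendix \ref{app-dbar}.

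\begin{lem}\label{dbar}
Let $V\subset\X$ be a neighborhood of $Z$. There are a smaller neighborhood $V'$ and, for all small $t$ including $t=0$, linear operators $S_t$ with the following properties. If $\sigma$ is a smooth $(1,3)$-form on $X_t$ vanishing on $V$, then $S_t\sigma$ is a smooth $(1,2)$-form vanishing on $V'$, and $\db S_t\sigma=\sigma$. The form $S_t\sigma$ depends continuously on $(t,\sigma)$ in the $C^\infty$ topology.
\end{lem}

Put $S_a=S_0$. If $\Xi$ is a closed real $4$-form on $X_\alpha$ with $\Xi^{1,3}=0$ on $V_\alpha$, then
\[
\mathcal P_\alpha\Xi=\Xi-2\operatorname{Re}d\,S_\alpha(\Xi^{1,3})
\]
is a closed real $(2,2)$-form which equals $\Xi$ on $V'_\alpha$.

For a saturated coherent subsheaf $\F\subset T_U$ of rank $1$ or $2$, let $\Pi$ be the $\kappa_0$-orthogonal projection onto $\F$. Let $c(\F)$ be $\sqrt{-1}$ times the trace of the curvature of the metric induced by $\kappa_0$, defined where $\F$ is a subbundle. The Gauss--Codazzi formula gives
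\begin{equation}\label{GC}
c(\F)\le\tr(\Pi\sqrt{-1}F_{\kappa_0}).
\end{equation}

\begin{propn}\label{bal}
There are balanced metrics $g_\alpha$ on $X_\alpha$ which equal $\kappa_\alpha$ over a fixed neighborhood of $Z$ and converge smoothly on compact subsets of $U$ to a metric $g_0$. For every $\F$ as above,
\begin{equation}\label{deg}
\deg\F:=\int_Uc(\F)\wedge\omega_0^2<0 .
\end{equation}
\end{propn}

\begin{proof}
Let $\chi$ be a cutoff supported in $\N$ and equal to $1$ near $Z$. The closed $5$-forms $d\chi\wedge\kappa_\alpha^2$, viewed on $U$, are supported in a fixed compact set. We have $H^5_c(U,\mathbb R)=H_1(U,\mathbb R)=0$. The compactly supported Poincar\'e lemma and the Mayer--Vietoris argument on a finite good cover give real primitives $\eta_\alpha$. They are supported in a fixed compact set and depend linearly and continuously on the data. Then
\[
\Theta_\alpha=\mathcal P_\alpha(\chi\kappa_\alpha^2-\eta_\alpha)
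\]
is a closed real $(2,2)$-form. It equals $\kappa_\alpha^2$ outside a fixed compact set $K\subset U$ and converges to $\Theta_0$.

Consider the codimension two linear subspaces $L\subset\mathbb P^M$ which miss $Y\setminus U$. They form an open set in the Grassmannian, and they cover $U$ because $\dim(Y\setminus U)\le1$. Choose a smooth probability density $dL$ with compact support in this open set, such that every point of $K$ lies on some $L$ at which the density is positive. The average
\[
\Psi=\int[L]\,dL
\]
is a smooth closed $(2,2)$-form on $\mathbb P^M$, being a fiber integral over the incidence variety. Its restriction to $U$ is semipositive, compactly supported, and positive on $K$.

In a rational frame of $T_Y$, the subsheaf $\F$ is described by meromorphic functions on $U$. These extend to $Y$, so $\F$ extends to a subsheaf of $T_Y$. Its degree on a general curve $Y\cap L$ is an integer, and is negative by stability. By Fubini's theorem,
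\[
\int_Uc(\F)\wedge\Psi\le-2\pi .
\]

Choose $k_0$ with $\Psi_1=\Theta_0+k_0\Psi>0$ on $U$. The form $F_{\kappa_0}\wedge\Psi_1$ vanishes near $Z$. So \eqref{GC} gives $\int_U c(\F)\wedge\Psi_1\le C_1$, with $C_1>0$ independent of $\F$. Fix $k>C_1/2\pi$ and put
\[
\omega_\alpha^2=\Theta_\alpha+(k_0+k)\,\mathcal P_\alpha\big((\Phi_\alpha)_*\Psi\big).
\]
The right side is closed and equals $\kappa_\alpha^2$ over a fixed neighborhood of $Z$. Since $\mathcal P_0\Psi=\Psi$, it converges to $\Psi_1+k\Psi>0$. So it is positive for small $\alpha$ and defines $g_\alpha$. Finally $\deg\F\le C_1-2\pi k<0$.
\end{proof}

\subsection{Hermitian--Yang--Mills Metrics}

\begin{propn}\label{hym}
For small $\alpha$, the bundle $T^{1,0}X_\alpha$ is stable with respect to $g_\alpha$. It has a unique metric $H_\alpha$ with $F_{H_\alpha}\wedge\omega_\alpha^2=0$ and $\det H_\alpha=\det\kappa_\alpha$. We have $C^{-1}g_\alpha\le H_\alpha\le Cg_\alpha$, and $H_\alpha$ converges smoothly on compact subsets of $U$ to a single metric $H_0$.
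\end{propn}

\begin{proof}
We use $\kappa_\alpha$ as the reference metric on the bundle. Its mean curvature $M_\alpha=\sqrt{-1}\Lambda_{\omega_\alpha}F_{\kappa_\alpha}$ is trace-free, supported in a fixed compact subset of $U$, and converges smoothly to $M_0$. Up to a positive constant, the degree of a subsheaf with orthogonal projection $\Pi$ is
\begin{equation}\label{CW}
\int\tr(\Pi M_\alpha)-|\db\Pi|^2 .
\end{equation}
By Uhlenbeck--Yau \cite{UY}, a $W^{1,2}_{\rm loc}$ orthogonal projection with $(1-\Pi)\db\Pi=0$ is the projection onto a saturated coherent subsheaf.

Suppose that stability fails along a sequence $\alpha_j\to0$. The destabilizing projections, which we may take of fixed rank, satisfy $\int|\db\Pi_j|^2\le C$ by \eqref{CW}. A subsequence converges weakly in $W^{1,2}_{\rm loc}(U)$ and strongly in $L^2_{\rm loc}(U)$. The limit defines a subsheaf of $T_U$ of the same rank. Its degree is non-negative by lower semicontinuity, contradicting \eqref{deg}.

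The theorem of Li--Yau \cite{LY} now gives $H_\alpha$, unique up to scale. The logarithm of $\det H_\alpha/\det\kappa_\alpha$ is harmonic, so we can write $H_\alpha=\kappa_\alpha e^s$ with $\tr s=0$.

To bound $s$ we follow Simpson \cite[\S\S3,5]{Sim}. We have $\Delta_{g_\alpha}\log(\tr e^s+\tr e^{-s})\ge-C$, so \eqref{moser} gives $\sup|s|\le C(\|s\|_{L^2}+1)$. Since $g_\alpha$ is balanced, integrating the identity for $\Delta|s|^2$ in \cite[App.~A]{FPS} gives
\[
\int\tr(sM_\alpha)+\langle\Upsilon(s)\db s,\db s\rangle=0,\qquad\Upsilon(x,y)=\frac{e^{y-x}-1}{y-x}.
\]
Suppose $\ell_j=\sup|s_j|\to\infty$ along $\alpha_j\to0$, and put $u_j=s_j/\ell_j$. As $\ell\to\infty$, the function $\ell\,\Upsilon(\ell x,\ell y)$ increases to $(x-y)^{-1}$ for $x>y$ and to $+\infty$ for $x\le y$. So a subsequence of $u_j$ converges weakly in $W^{1,2}_{\rm loc}(U)$ to a bounded trace-free $u$. This limit is non-zero, by $\|u_j\|_{L^2}\ge c$ and \eqref{smallvol}. By lower semicontinuity,
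\[
\int_U\tr(uM_0)+\langle\Upsilon'(u)\db u,\db u\rangle\le0
\]
for every smooth positive $\Upsilon'$ with $\Upsilon'(x,y)<(x-y)^{-1}$ for $x>y$.

Lemmas 5.5--5.7 of \cite{Sim} use only this inequality. They show that $u$ has constant eigenvalues $e_1<\dots<e_l$, with $l\ge2$, and that the sums of the first $i$ eigenspaces define subsheaves $\F_i$ with $\sum_{i<l}(e_{i+1}-e_i)\deg\F_i\ge0$. This contradicts \eqref{deg}. Hence $|s|\le C$.

The interior estimates for uniformly equivalent Hermitian--Yang--Mills metrics \cite[\S3]{CPY} now give smooth subsequential limits on $U$. Let $H_0$ and $H_0h$ be two limits, from either side. Then $\tr h$ is bounded and $\Delta_{g_0}\tr h\ge c|\db h|^2$. By Lemma \ref{liouville}, $h$ is holomorphic. Being self-adjoint, it has constant eigenvalues, and its eigenspaces split $T_U$. Stability of $T_Y$ forces $h$ to be scalar, and $\det h=1$ gives $h=\mathrm{id}$.
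\end{proof}

This proves part (iii) of Theorem \ref{main} and the smooth convergence in part (ii).

\section{Gromov--Hausdorff Continuity in the Regular Case}\label{sec-reg}

\begin{propn}\label{regular}
The maps $\alpha\mapsto(X_\alpha,g_\alpha)$ and $\alpha\mapsto(X_\alpha,H_\alpha)$ are Gromov--Hausdorff continuous at every small $\alpha\ne0$.
\end{propn}

\begin{proof}
Near $\alpha\neq0$ the family is smoothly trivial. The linearized Monge--Amp\`ere operator $(\dot\varphi,\dot c)\mapsto\Delta_\kappa\dot\varphi-\dot c/c_\alpha$ is invertible once $\dot\varphi$ is normalized. By the implicit function theorem and uniqueness, $\kappa_\alpha$ depends continuously on $\alpha$ in $C^\infty$. Each operation in the proof of Proposition \ref{bal} preserves this continuity, so $g_\alpha$ is continuous as well.

A stable bundle is simple, so the linearized Hermitian--Yang--Mills operator is invertible on trace-free endomorphisms. Hence $H_\alpha$ is continuous too. The first criterion of Section \ref{sec-GH} completes the proof.
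\end{proof}

\section{Gromov--Hausdorff Convergence in the Singular Case}

Let $G_\alpha$ stand for either $g_\alpha$ or $H_\alpha$, and let $d_\alpha$ be its distance function. For $\alpha=0$, this is the path distance on $U$. We use three properties of $G_\alpha$:
\begin{itemize}
\item it is uniformly equivalent to $\kappa_\alpha$;
\item it converges smoothly on compact subsets of $U$;
\item it satisfies $F_{G_\alpha}\wedge\kappa_\alpha^2=0$ over a fixed neighborhood of $Z$.
\end{itemize}
By the last property, $|\xi|^2_{G_\alpha}$ is $\kappa_\alpha$-subharmonic near $Z$ for every local holomorphic vector field or $1$-form $\xi$.

\subsection{The Limiting Spaces}

\begin{propn}\label{completion}
The distance $d_0$ extends to a metric on $X_0$ which induces its topology. Thus $(X_0,d_0)$ is the completion of $(U,d_0)$.
\end{propn}

In the projective case, statements of this kind come from the partial $C^0$ estimate \cite{DS,Song,Sze}; see \cite{GSS} for a local version. We use a length--area argument instead. The principle that regularity of a potential controls distances appears in work of Y.~Li \cite{Li}.

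\begin{proof}
Since $\theta\le C\kappa_0$, it suffices to show that each $p\in Z$ has neighborhoods whose intersections with $U$ have arbitrarily small diameter for the distance of $\kappa_0$. Work in a chart at $p$, where $\kappa_0=dd^cu$ with $u$ bounded. Write $D=D_0$, let $\omega_E$ be the Euclidean form, and let $B_r\subset\C^3$ be the ball of radius $r$ about $0$.

The sum $\tilde u$ of $u$ over the fibers of $q$ extends to a bounded psh function on $B$. Off $\{D=0\}$, the form $\tilde\kappa=dd^c\tilde u=q_*\kappa_0$ is a K\"ahler metric, and paths lift to each sheet without increase of length. On each sheet $\kappa_0\ge c\,q^*\omega_E$ and $\kappa_0^3\le C|J|^{-2}q^*\omega_E^3$. Therefore
\begin{equation}\label{poly}
\tilde\kappa\le C|D|^{-2}\omega_E .
\end{equation}

Let $n(\zeta,r)=r^{-4}\int_{B(\zeta,r)}dd^c\tilde u\wedge\omega_E^2$. This quantity increases with $r$, and $\int_0n(0,r)\,dr/r<\infty$ by the Lelong--Jensen formula, because $\tilde u$ is bounded. Integrating over $[r,\sqrt r]$ gives $n(0,r)\log(1/r)\to0$. Hence
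\begin{equation}\label{lelong}
\sup_{\zeta\in B_{2\delta}}n(\zeta,4\delta)\le C\,n(0,6\delta)=o\big(1/\log(1/\delta)\big).
\end{equation}

By Lemma \ref{Lp}, some negative power of $|D|$ is $\nu_0$-integrable. So we may fix $k$ with $\nu_0(\{|D|<\delta^k\})=o(\delta^6)$. Put $A_\delta=\{\zeta\in B_{2\delta}:|D|\ge\delta^k\}$. If $x\in U$ and $|q(x)|<\delta$, then the $\kappa_0$-ball $B(x,c\delta)$ maps into $B_{2\delta}$. By \eqref{sobineq} it must meet $q^{-1}(A_\delta)$.

We claim that the $\tilde\kappa$-diameter of $A_\delta$ tends to zero. For $\zeta\in A_\delta$ and a unit vector $e$, consider the ray $\zeta+se$, $0\le s\le4\delta$. For almost every $e$ it misses $\{D=0\}$. By \eqref{poly}, the part $s\le\delta^{k+1}$ has length at most $C\delta$. By Cauchy--Schwarz, the remainder has length at most
\[
\big(\log(4\delta^{-k})\big)^{1/2}\Big(\int_0^{4\delta}|e|^2_{\tilde\kappa}\,s\,ds\Big)^{1/2}.
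\]
The average of the last integral over $e$ is a constant multiple of the average area of the complex discs of radius $4\delta$ centered at $\zeta$. This is at most $Cn(\zeta,4\delta)$. By \eqref{lelong}, the average length of the rays is at most some $\ell(\delta)\to0$, independent of $\zeta$. By Chebyshev's inequality, rays of length at most $256\,\ell(\delta)$ cover three quarters of $B_{2\delta}$. Any two points of $A_\delta$ are thus joined to a common point by such rays, which proves the claim.

Fix $\zeta_0\in A_\delta$. Lifting paths, we find that $U\cap q^{-1}(B_\delta)$ is covered by balls of radius $o(1)$ about the $m$ points of $q^{-1}(\zeta_0)$. This set is connected because $X_0$ is normal. So its diameter is $o(1)$.
\end{proof}

\subsection{Estimates along Curves of Singularities}\label{sec-curves}

Fix $p\in Z\setminus P$ and coordinates $(w,z)$ as in \eqref{orb}. For singular K\"ahler--Einstein metrics on compact K\"ahler spaces, orbifold regularity is known \cite{LT,GPP}. We need a local statement which also covers $H_0$.

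\begin{lem}\label{orbreg}
The lift of $G_0$ to the $(w,z)$-chart extends across $\{z=0\}$ as a continuous Hermitian metric. Along $\{z=0\}$ it satisfies $|dw|_{G_0}|\partial_w|_{G_0}=1$.
\end{lem}

\begin{proof}
\emph{Step 1: $\kappa_0$ is equivalent to $\omega_E$.} In the chart, $\kappa_0=dd^cu$ for a bounded psh function $u$, and $\kappa_0^3$ is comparable to $\omega_E^3$. The invariant polynomials of $\Gamma$ define an immersion off $\{z=0\}$, so $\kappa_0\ge c\theta\ge c|z|^{2l}\omega_E$ for some $l$. Put $\psi=\log|z|^2$, which we may assume is less than $-1$. The function $v=\log^+\tr_{\kappa_0}\omega_E$ is $\Gamma$-invariant and $\kappa_0$-subharmonic off $\{z=0\}$, and $v\le C|\psi|$. We must show that $v$ is bounded.

Define $\psi_k$ and $\chi_k$ from this $\psi$ as in Lemma \ref{liouville}. Then $\psi_k$ is smooth and psh, with $|\psi_k|\le|\psi|$ and $|dd^c\psi_k|\le C|z|^{-2}$. On $\{-2k<\psi<-k\}$ we have $\sqrt{-1}\partial\psi\wedge\db\psi\le C(-\psi_k)\,dd^c\psi_k$. For small concentric balls $B'\Subset B''$, the Chern--Levine--Nirenberg inequality with psh weight gives
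\[
\int_{B'}(-\psi_k)\,dd^c\psi_k\wedge(dd^cu)^2\le C\int_{B''}(-\psi_k)\,dd^c\psi_k\wedge\omega_E^2\le C\int_{B''}\frac{|\psi|}{|z|^2}\,\omega_E^3<\infty .
\]
To see the first inequality, normalize $u\le-1$ and replace $u$ by $\max(u,A\rho)$, where $\rho$ is the quadratic defining function of $B''$. For large $A$ this leaves $u$ unchanged on $B'$. It differs from $A\rho$ by a non-negative function with compact support. Two integrations by parts, using $dd^c\psi_k\ge0$, then replace each factor $dd^cu$ by $A\,dd^c\rho$.

Since $v\le Ck$ and $|\nabla\chi_k|\le Ck^{-1}|\nabla\psi|$ on the support of $\nabla\chi_k$, we obtain
\[
\int_{B'}v^2|\nabla\chi_k|^2\kappa_0^3\le C .
\]
Let $\eta$ be a cutoff on $X_0$ supported near $p$. It has bounded gradient, and $v\in L^2$. The Caccioppoli inequality with the cutoff $\eta\chi_k$ therefore gives $\int\eta^2|\nabla v|^2<\infty$.

Now test $\Delta v\ge0$ against $\chi_k\eta^2v\min(v,L)^\beta$, for constants $L,\beta\ge0$. The term containing $\nabla\chi_k$ is at most $C_{L,\beta}\|\eta\nabla v\|_{L^2(\{\psi<-k\})}$, which tends to zero. So Moser iteration with \eqref{sobineq} applies to $v$, and $v$ is bounded near $p$. Thus $\kappa_0\ge c\,\omega_E$, and the determinant bound gives $\kappa_0\le C\omega_E$.

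\emph{Step 2: continuity.} The operator $\Delta_{\kappa_0}$ is now uniformly elliptic and of divergence form, and $\{z=0\}$ has zero capacity. Let $f$ be a bounded subsolution, and let $M_r$ be its supremum on the ball $B_r$ about a point of $\{z=0\}$. By the weak Harnack inequality, the mean of $M_{2r}-f$ over $B_r$ is at most $C(M_{2r}-M_r)\to0$. So $f$ converges in mean to its upper limit at that point.

Apply this to $|\xi|^2_{G_0}$ for all constant vectors and covectors $\xi$. By polarization, $G_0$ converges in mean to a positive matrix $\overline G$, and so $G_0^{-1}$ converges in mean to $\overline G^{-1}$. Every limit value $G'$ of $G_0$ at the point then satisfies both $G'\le\overline G$ and $(G')^{-1}\le\overline G^{-1}$. Hence $G'=\overline G$.

Finally, $\overline G$ is $\Gamma$-invariant, and $\Gamma$ fixes no non-zero vector of $\C^2$. So $\partial_w$ is orthogonal to $\C^2$, which gives $|dw||\partial_w|=1$.
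\end{proof}

Extend $w$ to a holomorphic function near $p$ in $\X$, and put $b=|dw|_{G_0}(p)$.

\begin{lem}\label{calib}
For each $\eps>0$ there is a neighborhood $V\subset\X$ of $p$ such that
\begin{enumerate}[(i)]
\item $d_0(p,p')\le(1+\eps)\,b^{-1}|w(p')-w(p)|$ for all $p'\in Z\cap V$;
\item $|dw|_{G_\alpha}\le(1+\eps)\,b$ on $V_\alpha$ for all small $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use segments in the $w$-direction at height $z\ne0$, let $z\to0$, and apply Lemma \ref{orbreg}.

For (ii), choose a neighborhood $V''$ of $p$ with $|dw|_{G_0}\le(1+\eps/2)b$ on $V''\cap U$. The function
\[
f=\big(|dw|_{G_\alpha}^2-(1+\eps/2)^2b^2\big)_+
\]
is subharmonic on $V''_\alpha$. It is uniformly bounded because $\theta\le CG_\alpha$. It tends to zero on compact subsets of $U$, so $\|f\|_{L^2}\to0$ by \eqref{smallvol}. By \eqref{moser}, $f\to0$ uniformly on $V_\alpha$ for any $V\Subset V''$.
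\end{proof}

\subsection{The Main Lemma}

\begin{lem}\label{dist}
For all $x,y\in U$ we have $d_\alpha(\Phi_\alpha x,\Phi_\alpha y)\to d_0(x,y)$ as $\alpha\to0$.
\end{lem}

\begin{proof}
Transplanting a path in $U$ gives $\limsup d_\alpha(\Phi_\alpha x,\Phi_\alpha y)\le d_0(x,y)$. For the converse, take a sequence $\alpha\to0$ and minimizing geodesics $\gamma_\alpha\colon[0,1]\to X_\alpha$ from $\Phi_\alpha x$ to $\Phi_\alpha y$, with constant speeds converging to $L$. Since $\theta\le CG_\alpha$, a subsequence of their images in $\X$ converges uniformly to a path $\gamma$ in $X_0$. We must show that $d_0(x,y)\le L$.

If $\gamma$ maps an open interval $(s,s')$ into $U$, then smooth convergence and the continuity of $d_0$ give
\begin{equation}\label{inU}
d_0(\gamma(s),\gamma(s'))\le L(s'-s).
\end{equation}
Next suppose that $p=\gamma(s)\in Z\setminus P$. Fix $\eps>0$, take $V$ from Lemma \ref{calib}, and let $s'>s$ be so close to $s$ that $\gamma([s,s'])\subset V$. Let $s''$ be the last time in $[s,s']$ at which $\gamma$ lies in $Z$. Applying part (ii) of that lemma along $\gamma_\alpha$ and passing to the limit, we get
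\[
|w(\gamma(s''))-w(p)|\le(1+\eps)\,bL(s''-s).
\]
Part (i) then gives $d_0(p,\gamma(s''))\le(1+\eps)^2L(s''-s)$. Adding \eqref{inU} on $(s'',s')$, we obtain $d_0(p,\gamma(s'))\le(1+\eps)^2L(s'-s)$.

So the continuous function $h(s)=d_0(x,\gamma(s))$ has upper right Dini derivative at most $L$ whenever $\gamma(s)\notin P$. Let $0=h_0<h_1<\dots<h_l=h(1)$ include all the values $d_0(x,p)<h(1)$ with $p\in P$. Let $s_i'$ be the first time at which $h=h_i$, and let $s_i$ be the last earlier time at which $h=h_{i-1}$. The intervals $(s_i,s_i')$ are disjoint, and $\gamma$ avoids $P$ on them. Therefore
\[
d_0(x,y)=\sum_i(h_i-h_{i-1})\le L\sum_i(s_i'-s_i)\le L.\qedhere
\]
\end{proof}

\subsection{Applying the Main Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps>0$. By \eqref{smallvol} and \eqref{sobineq}, there is a neighborhood $V$ of $Z$ such that $V_\alpha$ contains no $d_\alpha$-ball of radius $\eps$. So for some compact $K\subset U$, the set $\Phi_\alpha(K)$ is $\eps$-dense in $X_\alpha$ for all small $\alpha$. Enlarging $K$, we may assume that it is also $\eps$-dense in $(X_0,d_0)$.

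Choose a fine finite net $\{x_i\}$ in $K$. Then $\{x_i\}$ and $\{\Phi_\alpha x_i\}$ are $2\eps$-dense in $X_0$ and $X_\alpha$, and their mutual distances converge by Lemma \ref{dist}. The second criterion of Section \ref{sec-GH} gives $(X_\alpha,d_\alpha)\to(X_0,d_0)$. Together with Propositions \ref{regular} and \ref{completion}, this proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{flop}]
Here $Y=\hX$, which has holonomy $SU(3)$, so $T_Y$ is stable. The exceptional set of $X^+\to X_0$ has dimension one. By Lemma \ref{nbhd}, $X^+$ has a Hermitian form $\omega^+$ which is K\"ahler over $\N$, after shrinking $\N$. Outside Proposition \ref{model}, the stable case used only this property of $\widehat\omega$. So the proof applies to $X^+$ with the background forms $\theta+a\omega^+$. The uniqueness arguments in Propositions \ref{ref} and \ref{hym} show that the limits are the same.
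\end{proof}

\appendix

\section{Solving $\db$ away from the Singular Set}\label{app-dbar}

We prove Lemma \ref{dbar}. All forms below vanish on some neighborhood of $Z$ independent of $t$, and all operators are continuous in $t$ and in their argument. Fix a holomorphic product chart of $\X$ around a point of $U$, and a small ball $B_1$ in it. Let $\mathcal B^k$ be the space of $C^k$ forms of type $(1,3)$ supported in $\overline{B_1}$. By means of the chart, we regard it as independent of $t$.

\emph{Step 1: moving the support.} For each neighborhood $V$ of $Z$ we construct linear operators $P_t,Q_t$ such that
\begin{equation}\label{push}
\sigma=\db P_t\sigma+Q_t\sigma,\qquad Q_t\sigma\in\mathcal B^\infty,
\end{equation}
for all smooth $(1,3)$-forms $\sigma$ vanishing on $V$. By a partition of unity, we may assume that $\sigma$ is supported near a given point $x\in U$.

By Bertini's theorem there is a smooth connected complete intersection curve of $Y$ which lies in $U$, passes through $x$, and meets $B_1$. Remove from it a small closed disc inside $B_1$ not containing $x$. The resulting open Riemann surface $\Sigma$ has a Stein neighborhood in $\X$ \cite{Siu}. It is a holomorphic retract of such a neighborhood by the Docquier--Grauert theorem, and holomorphic vector bundles on $\Sigma$ are trivial. So, after slightly enlarging the removed disc, a neighborhood of $\Sigma$ is identified with $\Sigma\times\mathbb D^2\times\Delta$, with $\mu$ the last projection.

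In this product, write $\sigma=\sum_jf_j\wedge d\bar y_1\wedge d\bar y_2\wedge e_j$. Here $y$ are the coordinates on $\mathbb D^2$, the $e_j$ are a holomorphic frame of $1$-forms, and the $f_j$ are $(0,1)$-forms along $\Sigma$. Solve $\db_\Sigma u_j=f_j$ using a fixed Cauchy kernel of $\Sigma$, with $y$ as a parameter. Let $\chi\in C_c^\infty(\Sigma)$ equal $1$ outside a compact subset of $B_1$ and near $x$. For $\mathbb D^2$ small, $P_t\sigma=\chi\sum u_j\,d\bar y_1\wedge d\bar y_2\wedge e_j$ satisfies \eqref{push}.

\emph{Step 2: a Fredholm equation.} Cut off the Newton kernel near the origin. Convolution with it, followed by the Euclidean $\db^*$, gives $\sigma=\db P'\sigma+R'\sigma$ on $\mathcal B^0$. Here $R'$ is convolution with a smooth compactly supported function. Applying \eqref{push} to $R'\sigma$ yields
\[
\db(P'+P_tR')\sigma=(1-R_t)\sigma,\qquad R_t=Q_tR'.
\]
The operator $R_t\colon\mathcal B^0\to\mathcal B^k$ is bounded and norm continuous in $t$ for every $k$. In particular it is compact on $\mathcal B^0$.

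\emph{Step 3: the central fiber.} Let $\mathcal W\subset\mathcal B^\infty$ consist of the forms which are $\db$ of a compactly supported smooth form on $U$. It contains $(1-R_0)\mathcal B^\infty$, which is closed and of finite codimension. So $\mathcal W$ is closed.

Let $\ell$ be a continuous functional on $\mathcal B^\infty$ which vanishes on $\mathcal W$. By \eqref{push}, the formula $\sigma\mapsto\ell(Q_0\sigma)$ does not depend on $V$. It extends $\ell$ to a current on $U$ that vanishes on $\db$-exact test forms. Such a current is a holomorphic $2$-form, hence zero. Therefore $\mathcal W=\mathcal B^\infty$.

\emph{Step 4: nearby fibers.} Choose $\sigma_1,\dots,\sigma_l\in\mathcal B^\infty$ spanning a complement to $(1-R_0)\mathcal B^0$. By Step 3, $\sigma_i=\db\beta_i$ on $U$ with $\beta_i$ compactly supported. Put $\beta_{i,t}=((\Phi_t)_*\beta_i)^{1,2}$ and $\tau_{i,t}=\db\beta_{i,t}-\sigma_i$. Then
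\[
\sigma_{i,t}:=\db(\beta_{i,t}-P_t\tau_{i,t})=\sigma_i+Q_t\tau_{i,t}
\]
lies in $\mathcal B^\infty$ and equals $\sigma_i$ at $t=0$.

The map $\mathcal B^0\oplus\C^l\to\mathcal B^0$ given by $(\sigma,c)\mapsto(1-R_t)\sigma+\sum c_i\sigma_{i,t}$ is Fredholm and surjective at $t=0$. So it has a norm continuous right inverse for small $t$. Since $R_t$ is smoothing, this inverse preserves $\mathcal B^\infty$ and is continuous there. We have thus solved $\db$ on $\mathcal B^\infty$, linearly and continuously. Combining this with \eqref{push} gives $S_t$. \qed

\section{An Example}\label{app-ex}

Let $L_0,L_1,L_2\subset\mathbb P^4$ be disjoint lines. Let $W$ be a general quintic which is double along $L_0$ and contains $L_1$ and $L_2$. Its strict transform $\hX$ in the blow-up of $L_0$ is an ample anticanonical divisor. Products of linear forms show that the base locus of this linear system is $L_1\cup L_2$, and that the normal derivatives along each $L_i$ can be prescribed freely. So $\hX$ is a smooth simply connected Calabi--Yau threefold, on which $L_1$ and $L_2$ are $(-1,-1)$-curves. Let $X_0$ be obtained from $W$ by contracting $L_1$ and $L_2$. It is singular along $L_0$ and at two nodes.

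Deform $W$ to smooth quintics containing $L_1$ and $L_2$, and contract these lines in the family. This deforms $X_0$ to threefolds with two nodes. Since $[L_1]=[L_2]$ on a smooth quintic, each of these has a smoothing, and this smoothing has $b_2=0$ \cite{Fri}. By openness of versality, such smooth fibers occur arbitrarily close to $X_0$ in its Kuranishi family. A general arc in an irreducible component containing them gives a transition $\hX\to X_0\rightsquigarrow X_t$ with $b_2(X_t)=0$.

\end{document}
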